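\documentclass[letterpaper,11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eqdef}{\triangleq}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\Ex}{\mathrm{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\av}[1]{\langle #1\rangle_n}

\begin{document}

\title{Exact Conditions for Source and Channel Simulation Using Arbitrary Randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A single condition is shown to be necessary and sufficient for a general coin source to approximate a general source, or a general channel, in variational distance. This closes the gap between the two conditions of Altu\u{g} and Wagner, with no assumption beyond countable alphabets. The limiting error is also determined when it is positive. The main ingredient is a one-shot duality: the least simulation error equals the largest violation of a family of entropy inequalities, indexed by subadditive functions, up to $O(\tau\log^2(e/\tau))$. Here $\tau$ is the smaller of the largest coin probability and the largest target probability. This remainder is optimal apart from the logarithms.
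\end{abstract}

\section{Introduction}

When can a given random variable, the \emph{coin}, be mapped deterministically to one whose distribution is close to a given \emph{target}? For general sources this question is usually studied by the information spectrum method \cite{han03}. The optimal rates were found by Vembu and Verd\'{u} \cite{vembu95} for a uniform target, and by Steinberg and Verd\'{u} \cite{steinberg96,steinberg94} for simulating a source or a channel from a uniform coin.

For an arbitrary coin and target over finite alphabets, Nagaoka and Miyake \cite{nagaoka96} gave conditions in terms of couplings of the normalized self-informations. Altu\u{g} and Wagner \cite{aw} removed the normalization, allowed countable alphabets and treated channels. Roughly, they proved that simulation is possible if the quantiles of the coin's self-information exceed those of the target by a margin tending to infinity, and impossible if the margin is negative. A bounded nonnegative margin is left undecided.

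To our knowledge, these are still the best conditions for general sources. Kumagai and Hayashi \cite{kh} found the second-order asymptotics for i.i.d.\ sources, where deterministic maps perform as well as their relaxation by majorization. Yu and Tan \cite{yt} identified the problem with a guessing problem for couplings and gave bounds for general sources. Watanabe and Han \cite{wh} studied exact generation from a variable number of tosses. In the undecided range, however, both majorization and the ordering of the quantiles can give the wrong answer, because the answer depends on the arithmetic of the probabilities (Example~1).

The contributions of this paper are the following.
\begin{itemize}
\item We give a condition that is both necessary and sufficient for source simulation, and another for channel simulation, together with formulas for the limiting error. They hold for all general sources and channels over countable alphabets.
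\item We prove a one-shot dual formula for the least error, with a remainder that is independent of the alphabet sizes and optimal up to a squared logarithm.
\item Among coins with vanishing point masses, we determine exactly those for which the necessary condition of \cite{aw} is sufficient for every target. We also show that, unless $\mathrm{P}=\mathrm{NP}$, no exact criterion can always be evaluated in polynomial time.
\end{itemize}

The method comes from bin packing, whose connection with the aggregation of distributions appears in \cite{vidyasagar}. We use the configuration linear program of Gilmore and Gomory \cite{gg}. Subadditive and superadditive functions are classical dual objects in integer programming and packing \cite{gj,fs}, and Rhee and Talagrand \cite{rt} characterized the size distributions that pack perfectly into equal bins. Our rounding repeatedly halves the number of fractional bins, following Karmarkar and Karp \cite{kk}. Their loss, like the smaller one of Hoberg and Rothvoss \cite{hr}, is measured in units of the bin size. We measure it in units of the largest \emph{item}, however large the bins are. The new step that permits this is Lemma~\ref{lem:partition}.

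Section~\ref{sec:results} contains the definitions, the results and three examples. Section~\ref{sec:source} proves the results for sources and compares them with \cite{aw}. Section~\ref{sec:channel} treats channels, and Section~\ref{sec:conclusion} concludes.

\section{Notation, Definitions and Statement of the Results, Examples}
\label{sec:results}

\subsection{Notation}

Logarithms are natural, $t^+=\max\{t,0\}$, and $\mu$ is Lebesgue measure. A \emph{list} is a finite or countable family $p=(p_i)$ of nonnegative numbers with $|p|\eqdef\sum_i p_i\le1$. The order of the entries and the presence of zeros are immaterial. A pmf is identified with the list of its values. We write $p^*$ for the largest entry, and
\[
p(A)\eqdef\sum_{i\in A}p_i,\qquad f[p]\eqdef\sum_i f(p_i),\qquad N_p(s)\eqdef\#\{i:p_i>s\}.
\]

For $X\sim P$, let $\imath_X=\log(1/P(X))$ and $F_X(u)=\Pr\{\imath_X<u\}$. The quantile function $c^x$ of \cite{aw} is determined on $[0,1)$ by
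\begin{equation}
c^x(\delta)<u\iff \delta<F_X(u).
\label{eq:quantile}
\end{equation}
The variational distance is $d(X,Y)=\sum_a|P_X(a)-P_Y(a)|$. A \emph{general source} $\bX=\{X_n\}$ is any sequence of random variables with countable alphabets. It is \emph{diffuse} if $\max_xP_{X_n}(x)\to0$.

\subsection{Definitions and Statement of the Results}

\begin{definition}
A source $\bX$ is an \emph{approximating source for} $\bY$ if $d(\phi_n(X_n),Y_n)\to0$ for some deterministic maps $\phi_n$.

Let $Z_n$ be jointly distributed with $X_n$, and let $Y_n$ be the output of a channel $W_n$ with input $X_n$. Then $\bZ$ is an \emph{approximating source for $\bW=\{W_n\}$, given $\bX$}, if $d(X_nY_n,X_n\varphi_n(X_n,Z_n))\to0$ for some deterministic maps $\varphi_n$.
\end{definition}

For lists $p$ and $q$, call the entries of $p$ \emph{items} and those of $q$ \emph{bins}. Put
\begin{equation}
D(p,q)\eqdef\inf_\phi\sum_y\big(q_y-p(\phi^{-1}(y))\big)^+,
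\label{eq:D}
\end{equation}
where $\phi$ assigns items to bins. Allowing items to stay unassigned does not change the infimum. For pmfs, $D(P_X,P_Y)=\frac12\inf_\phi d(\phi(X),Y)$ is the least simulation error.

\begin{definition}
Let $\cF$ be the set of nondecreasing functions $f:[0,\infty)\to[0,\infty)$ such that
\[
f(t)\le t\quad\text{and}\quad f(s+t)\le f(s)+f(t)\qquad\text{for all }s,t\ge0.
\]
For lists $p$ and $q$,
\begin{equation}
\Delta(p,q)\eqdef\sup_{f\in\cF}\big\{f[q]-f[p]\big\}.
\label{eq:Delta}
\end{equation}
\end{definition}

Every $f\in\cF$ is $1$-Lipschitz, and $\cF$ is invariant under the rescalings $f\mapsto af(\cdot/a)$, $a>0$. Each $f[\cdot]$ is a generalized entropy that no deterministic map can increase. With $g_f(c)\eqdef e^cf(e^{-c})$, we have
\begin{equation}
\Delta(P_X,P_Y)=\sup_{f\in\cF}\big\{\Ex g_f(\imath_Y)-\Ex g_f(\imath_X)\big\}
=\sup_{f\in\cF}\int_0^1\big[g_f(c^y(\delta))-g_f(c^x(\delta))\big]\,d\delta .
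\label{eq:spectral}
\end{equation}
Thus $\Delta$ compares the two spectra through linear tests. Point masses that do not vanish need a separate, finite test.

\begin{definition}
Let $p$ and $q$ be pmfs, sorted in nonincreasing order and padded with zeros, and let $k\ge0$. The \emph{overflow of the $k$ largest items} is
\begin{equation}
E_k(p,q)\eqdef\min_{\phi:\{1,\dots,k\}\to\{1,\dots,k\}}\ \sum_{y}\big(p(\phi^{-1}(y))-q_y\big)^+ .
\label{eq:Ek}
\end{equation}
For $\phi:\{1,\dots,k\}\to\mathbb{Z}^+$, let $q^\phi_y=(q_y-p(\phi^{-1}(y)))^+$. With $p_{>k}=(p_i)_{i>k}$, put
\[
\Delta_k(p,q)\eqdef\inf_\phi\Delta(p_{>k},q^\phi).
\]
\end{definition}

Allowing all bins in \eqref{eq:Ek} does not lower the minimum, since the occupied bins can be exchanged for the largest ones. In particular, $E_k$ is nondecreasing in $k$.

The main results are as follows. Throughout, $P_n$ and $Q_n$ are the pmfs of $X_n$ and $Y_n$, and
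\[
\rho(\tau)\eqdef C\tau\log^2(e/\tau)
\]
for a suitable absolute constant $C$.

\begin{enumerate}
\item \textbf{One-Shot Approximation:} For all lists $p,q$ and all $\tau\in(0,1]$ with $\min\{p^*,q^*\}\le\tau$,
\begin{equation}
\Delta(p,q)\le D(p,q)\le\Delta(p,q)+\rho(\tau).
\label{eq:main}
\end{equation}

\item \textbf{Source Approximation:} $\bX$ is an approximating source for $\bY$ \emph{if and only if}
\begin{equation}
\lim_{n\to\infty}\big\{\Delta(P_n,Q_n)+E_k(P_n,Q_n)\big\}=0\qquad\text{for every }k.
\label{eq:source}
\end{equation}
Whether or not this holds,
\begin{equation}
\limsup_{n\to\infty}D(P_n,Q_n)=\lim_{k\to\infty}\limsup_{n\to\infty}\Delta_k(P_n,Q_n).
\label{eq:limit}
\end{equation}
If either source is diffuse, then $E_k$ may be omitted from \eqref{eq:source}, and
\begin{equation}
D(P_n,Q_n)=\Delta(P_n,Q_n)+o(1).
\label{eq:diffuse}
\end{equation}

\item \textbf{Channel Approximation:} For a functional $T$ of two pmfs, write
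\[
\av{T}\eqdef\sum_xP_{X_n}(x)\,T\big(P_{Z_n|X_n}(\cdot|x),W_n(\cdot|x)\big).
\]
Then $\bZ$ is an approximating source for $\bW$, given $\bX$, \emph{if and only if}
\begin{equation}
\lim_{n\to\infty}\av{\Delta+E_k}=0\qquad\text{for every }k.
\label{eq:channel}
\end{equation}
The analogues of \eqref{eq:limit} and \eqref{eq:diffuse} also hold (Theorem~\ref{thm:channel}).
\end{enumerate}

\begin{remark}
The sufficient condition of \cite{aw} for sources is
\begin{equation}
\lim_{n\to\infty}\mu\big(\delta\in[0,1):c_n^x(\delta)-c_n^y(\delta)<\gamma\big)=0\qquad\text{for every }\gamma\in\mathbb{R},
\label{eq:aw-suff}
\end{equation}
and the necessary condition is
\begin{equation}
\inf_{0<\epsilon<1}\ \liminf_{n\to\infty}\ \inf_{0\le\delta<1-\epsilon}\{c_n^x(\delta+\epsilon)-c_n^y(\delta)\}\ge0.
\label{eq:aw-nec}
\end{equation}
Section~\ref{ssec:comparison} relates both to $\Delta$. Majorization of $p$ by $q$ amounts to requiring $f[q]\le f[p]$ only for the functions $f(t)=\min\{t,s\}$.
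\end{remark}

\subsection{Examples}

We first record an elementary bound. For $r>0$ with fractional part $\theta$, let $\psi(r)\eqdef\theta(1-\theta)/r\le\min\{1,1/(4r)\}$. Then
\begin{equation}
\frac{f(b)}b-\frac{f(a)}a\le\psi(b/a)\qquad\text{for all }f\in\cF\text{ and }a,b>0.
\label{eq:psi}
\end{equation}
Indeed, let $b=ra$. Then $f(b)\le\lfloor r\rfloor f(a)+f(\theta a)$. The last term is at most $\theta a$ and at most $f(a)$, hence at most $(1-\theta)\theta a+\theta f(a)$. So $f(b)\le rf(a)+\theta(1-\theta)a$.

\textbf{Example 1:} Let $Y_n$ be uniform on $n$ points. Let every probability of $X_n$ be $2/(5n)$ or $3/(5n)$, and let those of the first kind have total mass $\alpha_n\to\alpha$. For every $\alpha$, condition \eqref{eq:aw-nec} holds, \eqref{eq:aw-suff} fails, and $Q_n$ majorizes $P_n$. By \eqref{eq:diffuse} and rescaling,
\[
\lim_{n\to\infty} D(P_n,Q_n)=\sup_{f\in\cF}\Big\{\frac{f(5)}5-\alpha\frac{f(2)}2-(1-\alpha)\frac{f(3)}3\Big\}
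=\max\Big\{\frac{5\alpha-2}{30},\frac{2-5\alpha}{15}\Big\}.
\]
Hence simulation is possible only for $\alpha=2/5$.

To check the second equality, note that the supremum is convex in $\alpha$ and vanishes at $2/5$. By \eqref{eq:psi}, it is at most $2/15$ at $\alpha=0$ and at most $1/10$ at $\alpha=1$. For the lower bound, take $f(t)=\mu\big([0,t]\cap\bigcup_{j\ge0}[ja,ja+a-1]\big)$ with $a=2$ and with $a=3$. These functions are subadditive, because no interval of length $t$ contains more of the union than $[0,t]$ does.

\textbf{Example 2:} Suppose that $b_n\to\infty$, and that $\imath_{X_n}-b_n$ and $\imath_{Y_n}-b_n$ converge in distribution to real random variables $A$ and $B$. For instance, $n$ tosses with success probability $\frac12+a/\sqrt n$ give $b_n=n\log2$ and $A\sim N(-2a^2,4a^2)$. Both sources are then diffuse. The functions $g_f$ take values in $[0,1]$, are $1$-Lipschitz, and form a translation-invariant family. So \eqref{eq:spectral} and \eqref{eq:diffuse} give
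\[
\lim_{n\to\infty}D(P_n,Q_n)=\sup_{f\in\cF}\{\Ex g_f(B)-\Ex g_f(A)\}.
\]

\textbf{Example 3:} Let $N$ be odd, and measure mass in units of $1/(22N)$. Let $p$ consist of $N$ copies of $(8,7,3,2,2)$, and $q$ of $N$ copies of $(16,6)$. Adding the inequalities
\[
2f(16)\le2f(8)+2f(7)+f(2),\qquad 2f(6)\le2f(3)+3f(2)
\]
shows that $\Delta(p,q)=0$.

In an exact simulation, each bin of size $16$ would hold exactly two of the $2N$ items of size $7$ or $8$. The pair $7+8$ cannot be completed to $16$, so the items of size $8$ would be paired with each other. This is impossible for odd $N$. Therefore $D(p,q)\ge1/(22N)=\frac18\min\{p^*,q^*\}$, and the remainder in \eqref{eq:main} cannot be $o(\tau)$.

Also $E_k(p,q)=0$ for $k\le N$. Taking $P_n=p$ and $Q_n=q$ shows that no fixed $k$ suffices in \eqref{eq:source}.

\section{Source Simulation}
\label{sec:source}

The bounds in the first two subsections are uniform over all pairs of distributions. This uniformity will also give the result for channels.

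\subsection{Source Simulation--Sufficient Condition}

Write $\Gamma(p,q)\eqdef D(p,q)-\Delta(p,q)$. The following proposition is the main step.

\begin{proposition}
\label{prop:core}
If $\tau\in(0,1]$ and $\min\{p^*,q^*\}\le\tau$, then $\Gamma(p,q)\le\rho(\tau)$.
\end{proposition}

The plan is as follows. If the items have few distinct sizes, a linear program settles most of the bins without loss (Lemma~\ref{lem:lp}). We make the number of sizes small by replacing blocks of nearby items by their means. Lemma~\ref{lem:undo} shows that this cannot lower $D$ by much, and Lemma~\ref{lem:partition} chooses the blocks so that it cannot raise $\Delta$ by much. We then iterate.

\begin{lemma}
\label{lem:tools}
Let $f\in\cF$ and $\sigma>0$.
\begin{enumerate}
\item[(a)] If $\lambda=\inf_{0<s\le\sigma}f(s)/s$, then $f(t)\le\lambda t+\sigma$ for all $t\ge0$.
\item[(b)] Let $v$ be nondecreasing on $[0,\sigma]$, with $0\le v(t)\le t$. Let $\hat v(t)$ be the infimum of $\sum_iv(t_i)$ over finite families $t_i\in[0,\sigma]$ with sum $t$. Then $\hat v\in\cF$, and $\hat v\le v$ on $[0,\sigma]$.
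\item[(c)] Suppose also that $f(\sum_it_i)\le\sum_iv(t_i)+h$ for all finite families $t_i\in[0,\sigma]$. If $p^*\le\sigma$ and $q$ has $m$ entries, then $f[q]\le v[p]+\Delta(p,q)+mh$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
(a) For $0<s\le\sigma$, we have $f(t)\le\lfloor t/s\rfloor f(s)+s\le tf(s)/s+\sigma$.

(b) Concatenating two families gives subadditivity, and scaling a family down gives monotonicity. The bounds $\hat v(t)\le t$ and $\hat v\le v$ are immediate.

(c) We have $f\le\hat v+h$ and $\hat v[q]\le\hat v[p]+\Delta(p,q)\le v[p]+\Delta(p,q)$.
\end{IEEEproof}

In the next four lemmas, $p$ and $q$ are finite nonempty lists of positive numbers, and $q$ has $m$ entries. If either list is empty, then $\Gamma(p,q)=0$.

\begin{lemma}
\label{lem:lp}
Let $p$ consist of $n_i$ copies of $b_i$, for $1\le i\le J$. Let $\nu$ range over the integer vectors with $0\le\nu_i\le\lceil q^*/b_i\rceil$, called \emph{configurations}.
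\begin{enumerate}
\item[(a)] $\Delta(p,q)$ is the value of the linear program
\begin{equation}
\min_{z\ge0}\ \sum_{y,\nu}z_{y\nu}(q_y-\nu\cdot b)^+
\quad\text{subject to}\quad \sum_\nu z_{y\nu}=1\ \ \forall y,\qquad\sum_{y,\nu}z_{y\nu}\nu_i\le n_i\ \ \forall i.
\label{eq:lp}
\end{equation}
\item[(b)] There are sublists $p'$ of $p$ and $q'$ of $q$ such that $q'$ has at most $J$ entries and $\Gamma(p,q)\le\Gamma(p',q')$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
(a) Every $f\in\cF$ satisfies
\begin{equation}
f(q_y)\le(q_y-\nu\cdot b)^++\sum_i\nu_if(b_i).
\label{eq:weak}
\end{equation}
Multiplying by $z_{y\nu}$ and summing shows that $\Delta(p,q)$ is at most the value of \eqref{eq:lp}.

By linear programming duality, there is a vector $\omega\ge0$ for which the value equals $f_\omega[q]-\sum_in_i\omega_i$, where
\[
f_\omega(t)=\min_{\nu\in\mathbb{Z}_{\ge0}^J}\big\{(t-\nu\cdot b)^++\nu\cdot\omega\big\}.
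\]
Here the upper limits on $\nu_i$ can be dropped, since taking $\nu_i>\lceil t/b_i\rceil$ never helps. The function $f_\omega$ is nondecreasing. It is subadditive because vectors $\nu$ can be added. The choice $\nu=0$ gives $f_\omega(t)\le t$, and a unit vector gives $f_\omega(b_i)\le\omega_i$. So the value is at most $f_\omega[q]-f_\omega[p]\le\Delta(p,q)$.

(b) A basic optimal solution has at most $m+J$ nonzero variables. Hence at most $J$ bins use more than one configuration. Let these bins form $q'$. Fill every other bin according to its configuration, at total cost $D_0$, and let $p'$ be the unused items. Then $D(p,q)\le D_0+D(p',q')$. Applying \eqref{eq:weak} to the remaining variables gives $\Delta(p',q')\le\Delta(p,q)-D_0$.
\end{IEEEproof}

For a partition $\cB$ of the items into blocks, let $p^{\cB}$ be the list in which each item is replaced by the mean of its block. The \emph{diameter} of a block is the difference between its largest and smallest items in $p$. The next lemma is a variant of the rounding theorem of Buchem, Rohwedder, Vredeveld and Wiese \cite{brvw}. We need only the total error, which admits a short proof.

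\begin{lemma}
\label{lem:undo}
If all blocks of $\cB$ have diameter at most $w$, then $D(p,q)\le D(p^{\cB},q)+4mw$.
\end{lemma}

\begin{IEEEproof}
Split each nonconstant block $B$ at the midpoint of its range into parts $B^0$ and $B^1$, with means $\beta_B^0$ and $\beta_B^1$. The new partition $\cB'$ has diameters at most $w/2$. After finitely many repetitions all blocks are constant. It therefore suffices to prove
\begin{equation}
D(p^{\cB'},q)\le D(p^{\cB},q)+2mw .
\label{eq:onestep}
\end{equation}

Fix an optimal assignment of all items of $p^{\cB}$. Give each item $x$ of a split block $B$ the variable size $\beta_B^0+z_x(\beta_B^1-\beta_B^0)$, where $z_x\in[0,1]$. Require that $\sum_{x\in B}z_x=\#B^1$ for each split block, and that each of the $m$ bins keep its total load. The choice $z_x=\#B^1/\#B$ is feasible, so this polytope has a vertex.

Suppose that the vertex has $s$ fractional coordinates, lying in $t$ blocks. Their columns in the constraint matrix are linearly independent, so $s\le t+m$. The block sums are integers, so $s\ge2t$. Thus $s\le2m$.

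Round these coordinates to $0$ or $1$, preserving the block sums. The resulting sizes are a rearrangement of $p^{\cB'}$, and the absolute changes in the loads sum to at most $2mw$. This proves \eqref{eq:onestep}.
\end{IEEEproof}

\begin{lemma}
\label{lem:partition}
Let $p$ have at most $K$ entries, all at most $\tau$. Let $L\ge0$ be an integer and $w=2^{-L}\tau$. There is a partition $\cB$ into at most $2^L\big(1+26\log(K^22^L)\big)$ blocks of diameter at most $w$ such that
\[
\Delta(p^{\cB},q)\le\Delta(p,q)+3mw+\tau .
\]
\end{lemma}

\begin{IEEEproof}
For $0\le\ell\le L$, divide $(0,\tau]$ into $2^\ell$ left-open intervals of length $h_\ell=2^{-\ell}\tau$. These are the intervals of \emph{level} $\ell$. Call an interval \emph{rising} if it has level $0$ or is the left half of its parent, and \emph{falling} otherwise. Put $\epsilon_\ell=3^{\ell-L-1}$ for $0\le\ell\le L+1$, and put $\epsilon_{-1}=0$ and $h_{-1}=\tau$.

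\emph{Step 1: The partition.} Sort the items once, and cut the sorted list wherever it passes from one interval of level $L$ to another.

We add further cuts for each interval $I$ of each level $\ell$. Let $a_1,a_2,\dots$ be the items in $I$, read from the sorted list in decreasing order if $I$ is rising and in increasing order if $I$ is falling. Set
\[
\eta=\sqrt{\epsilon_\ell},\qquad U_i=w+\sum_{r\le i}|a_r-a_i| .
\]
The sequence $U_i$ is nondecreasing, and $1\le iU_i/w\le K^22^L$. Cut wherever the integer $\lfloor\log(iU_i/w)/\log(1+\eta)\rfloor$ changes. This makes at most $2\eta^{-1}\log(K^22^L)$ cuts for $I$.

Let $\cB$ be the partition produced by all the cuts. It has the stated number of blocks, because
\[
\sum_{\ell=0}^L2^\ell\cdot2\cdot3^{(L+1-\ell)/2}\le\frac{2\sqrt3}{1-\sqrt3/2}\,2^L<26\cdot2^L .
\]

\emph{Step 2: Averaging nearly preserves convex monotone functions.} Let $I$ have level $\ell$. Let $\chi$ be nonnegative, convex and $1$-Lipschitz on the closure of $I$. Suppose that $\chi$ is nondecreasing if $I$ is rising and nonincreasing if $I$ is falling. Writing $\bar a_i$ for the mean of the block of $a_i$, we claim that
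\begin{equation}
\sum_i\chi(\bar a_i)\ge(1-\epsilon_\ell)\sum_i\chi(a_i)-\epsilon_\ell w .
\label{eq:jensen}
\end{equation}

By symmetry, assume that $I$ is rising. A block $\{a_i,\dots,a_j\}$ satisfies $jU_j\le(1+\eta)iU_i$. Hence $j-i\le\eta i$ and $U_j-U_i\le\eta U_i$. Since $U_j-U_i\ge i(a_i-a_j)$, we obtain
\[
(j-i)(a_i-a_j)\le\epsilon_\ell U_i .
\]
First take $\chi(t)=(t-u)^+$. Averaging changes the sum of $\chi$ only over a block with $a_j<u<a_i$, and there is at most one such block. The decrease is at most
\[
\sum_{r=i}^j\chi(a_r)\le(j-i)(a_i-a_j)\le\epsilon_\ell U_i\le\epsilon_\ell\Big(w+\sum_r\chi(a_r)\Big).
\]
A general $\chi$ is a nonnegative constant plus $\int(t-u)^+\pi(du)$, for a positive measure $\pi$ of mass at most $1$. Integrating proves \eqref{eq:jensen}.

\emph{Step 3: Decomposing a test function.} Fix $f\in\cF$. On the closure of each interval of level $\ell$, let $v_\ell$ be the greatest convex minorant of the restriction of $f$. Recall that the greatest convex minorant of a continuous function on a compact interval agrees with it at the endpoints, and is affine on each component of the set where the two differ.

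On such an interval $[\alpha,\beta]$, the affine functions $f(\alpha)$ and $f(\beta)-(\beta-t)$ are minorants of $f$. So the slopes of $v_\ell$ lie in $[0,1]$. Thus $v_\ell$ is nondecreasing and $1$-Lipschitz on $[0,\tau]$, with $v_\ell(0)=0$. Let $v_{-1}(t)=\lambda t$, where $\lambda=\inf_{0<s\le\tau}f(s)/s$. Then
\[
v_{-1}\le v_0\le\dots\le v_L\le f\quad\text{on }[0,\tau].
\]

We claim that $\chi_\ell\eqdef v_\ell-v_{\ell-1}$ satisfies the hypotheses of Step~2 on every interval of level $\ell$. It is nonnegative and $1$-Lipschitz. For $\ell=0$ it is convex and vanishes at $0$, so it is nondecreasing.

For $\ell\ge1$, consider a parent interval. There $v_{\ell-1}$ is also the greatest convex minorant of $v_\ell$. On each component $(s,t)$ of $\{\chi_\ell>0\}$, therefore, $v_{\ell-1}$ is the chord of $v_\ell$ from $s$ to $t$. Since $v_\ell$ is convex on each half of the parent, such a component must contain the midpoint. If there is no component, then $\chi_\ell=0$ on the parent. Otherwise, on the left half, $\chi_\ell$ is zero up to $s$ and is convex and nonnegative from $s$ on. It is therefore convex and nondecreasing on that half. The right half is symmetric.

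\emph{Step 4: Each $v_\ell$ nearly bounds $f[q]$.} We claim that
\begin{equation}
v_\ell[p]\ge f[q]-\Delta(p,q)-mh_\ell\qquad(-1\le\ell\le L).
\label{eq:level}
\end{equation}
By Lemma~\ref{lem:tools}(c), it suffices to show that $f(\sum_it_i)\le\sum_iv_\ell(t_i)+h_\ell$ for $t_i\in[0,\tau]$. For $\ell=-1$ this is Lemma~\ref{lem:tools}(a).

For $\ell\ge0$ we use the Shapley--Folkman argument \cite{starr} in one dimension. There are $\alpha_i\le\beta_i\le\alpha_i+h_\ell$ and $\theta_i\in[0,1]$ with
\[
t_i=(1-\theta_i)\alpha_i+\theta_i\beta_i,\qquad v_\ell(t_i)=(1-\theta_i)f(\alpha_i)+\theta_if(\beta_i).
\]
Now vary the $\theta_i$ in $[0,1]$ to minimize $\sum_i[(1-\theta_i)f(\alpha_i)+\theta_if(\beta_i)]$, keeping $\sum_i\theta_i(\beta_i-\alpha_i)$ fixed. A minimizing vertex has at most one fractional coordinate. Rounding it down gives points $s_i\in\{\alpha_i,\beta_i\}$ with
\[
\sum_is_i\ge\sum_it_i-h_\ell,\qquad\sum_if(s_i)\le\sum_iv_\ell(t_i).
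\]
Hence $f(\sum_it_i)\le h_\ell+\sum_if(s_i)\le h_\ell+\sum_iv_\ell(t_i)$, which proves \eqref{eq:level}.

\emph{Step 5: Summing over levels.} Averaging preserves the sum of the linear function $v_{-1}$. Sum \eqref{eq:jensen} over all intervals, and note that $\sum_{\ell=0}^L2^\ell\epsilon_\ell w\le\tau$. This gives
\begin{align*}
f[p^{\cB}]\ge v_L[p^{\cB}]
&\ge v_{-1}[p]+\sum_{\ell=0}^L(1-\epsilon_\ell)\chi_\ell[p]-\tau\\
&=\sum_{\ell=-1}^L(\epsilon_{\ell+1}-\epsilon_\ell)\,v_\ell[p]-\tau .
\end{align*}
The weights $\epsilon_{\ell+1}-\epsilon_\ell$ are positive and sum to $1$. Moreover,
\[
\sum_{\ell=-1}^L(\epsilon_{\ell+1}-\epsilon_\ell)h_\ell=3^{-L-1}\tau+\frac23\,w\sum_{\ell=0}^L\Big(\frac23\Big)^{L-\ell}\le3w .
\]
So \eqref{eq:level} yields $f[p^{\cB}]\ge f[q]-\Delta(p,q)-3mw-\tau$. The partition does not depend on $f$, and the lemma follows.
\end{IEEEproof}

\begin{lemma}
\label{lem:finite}
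There is an absolute constant $C_1$ such that $\Gamma(p,q)\le C_1\tau\log^2(e/\tau)$ whenever $p^*\le\tau\le1$ and $m\le2/\tau$.
\end{lemma}

\begin{IEEEproof}
We first reduce the number of items. Let $\sigma=\tau/m$. Repeatedly merge two items of size at most $\sigma/2$, until at most one such item remains. The resulting list $p'$ has $K\le1+2/\sigma\le5/\tau^2$ entries, all at most $\tau$. Clearly $D(p,q)\le D(p',q)$.

Given $f\in\cF$, take $\lambda$ as in Lemma~\ref{lem:tools}(a). Let $v(t)=\lambda t$ on $[0,\sigma]$ and $v=f$ on $(\sigma,\tau]$. Then $v[p]=v[p']\le f[p']$. Applying part (a) to the sum of those $t_i$ that are at most $\sigma$ shows that $f(\sum_it_i)\le\sum_iv(t_i)+\sigma$ for $t_i\in[0,\tau]$. Part (c), on $[0,\tau]$, now gives $f[q]\le f[p']+\Delta(p,q)+\tau$. Hence $\Gamma(p,q)\le\Gamma(p',q)+\tau$.

Put $\Lambda=1+\log(K^2m)=O(\log(e/\tau))$. Suppose that the current pair of lists has at most $K$ items, all at most $\tau$, and $m'$ bins, where $52\Lambda\le m'\le m$. Choose $L\ge0$ with
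\[
\frac{m'}{104\Lambda}<2^L\le\frac{m'}{52\Lambda}.
\]
Lemma~\ref{lem:partition} gives at most $26\Lambda2^L\le m'/2$ blocks. By Lemmas~\ref{lem:undo} and~\ref{lem:partition}, averaging over them lowers $\Gamma$ by at most $7m'2^{-L}\tau+\tau\le729\Lambda\tau$. Lemma~\ref{lem:lp}(b) then passes to a pair with at most $m'/2$ bins, without lowering $\Gamma$. Neither step increases the number of items or the size of the largest item.

After at most $\log_2m$ rounds we reach a pair $(\tilde p,\tilde q)$ with no items, for which $\Gamma=0$, or with fewer than $52\Lambda$ bins. In the latter case, fill the bins in turn, moving to the next bin whenever the next item does not fit. If the items run out, the cost is $|\tilde q|-|\tilde p|\le\Delta(\tilde p,\tilde q)$, by the choice $f(t)=t$. Otherwise each bin lacks at most $\tau$. So $\Gamma(\tilde p,\tilde q)\le52\Lambda\tau$. Altogether,
\[
\Gamma(p,q)\le\tau+729\Lambda\tau\log_2m+52\Lambda\tau ,
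\]
which proves the lemma.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:core}]
Deleting entries of total mass $\epsilon$ changes each of $D$ and $\Delta$ by at most $\epsilon$. So we may assume that both lists are finite, with positive entries.

We may also assume that $p^*\le\tau$. Indeed, if $q^*\le\tau$, replace each $p_i$ by $\min\{p_i,\tau\}$. This does not lower $D$. It does not raise $\Delta$, because $f(\min\{\cdot,\tau\})\in\cF$ whenever $f\in\cF$.

Let $\tau_j=2^{-j}\tau$. Let $q^0$ consist of the bins larger than $\tau/2$. For $j\ge1$, let $q^j$ consist of the bins in $(\tau_j/2,\tau_j]$. Then $q^j$ has at most $2/\tau_j$ entries. Take an optimal solution $z$ of \eqref{eq:lp}, and let $D_j$ be the cost it incurs on $q^j$, so that $\sum_jD_j=\Delta(p,q)$. Define
\[
M_j(s)=\sum_{y\text{ in }q^j}\ \sum_\nu z_{y\nu}\sum_{i:\,b_i>s}\nu_i .
\]
This is a nonincreasing right-continuous step function, and $\sum_jM_j\le N_p$. Let $p^j$ be the finite list with $N_{p^j}(s)=\lfloor M_j(s)\rfloor$ for $0\le s<\tau_j$ and $N_{p^j}(s)=0$ for $s\ge\tau_j$.

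Since $\sum_jN_{p^j}\le N_p$, the items of all the lists $p^j$ can be matched to distinct items of $p$ that are at least as large. Hence $D(p,q)\le\sum_jD(p^j,q^j)$.

For a bin of $q^j$, inequality \eqref{eq:weak} remains true with $f(\min\{b_i,\tau_j\})$ in place of $f(b_i)$. This is because a configuration can contain an item larger than $\tau_j$ only if $j\ge1$, and then $f(q_y)\le f(\tau_j)$. Summing against $z$ gives
\[
f[q^j]\le D_j+\int_0^{\tau_j}f'(s)M_j(s)\,ds\le D_j+f[p^j]+\tau_j .
\]
So $\Delta(p^j,q^j)\le D_j+\tau_j$. By Lemma~\ref{lem:finite},
\[
D(p,q)\le\Delta(p,q)+\sum_{j\ge0}\tau_j\big(1+C_1\log^2(e/\tau_j)\big)\le\Delta(p,q)+C\tau\log^2(e/\tau)
\]
for an absolute constant $C$.
\end{IEEEproof}

The next proposition places no restriction on the point masses.

\begin{proposition}
\label{prop:atoms}
There is an absolute constant $C_2$ such that, for all pmfs $p,q$ and all $k\ge0$,
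\begin{align}
D(p,q)&\le\Delta_k(p,q)+\rho\big(1/(k+1)\big),\label{eq:upper1}\\
D(p,q)&\le\Delta(p,q)+E_k(p,q)+\frac{C_2}{\log(k+2)}.\label{eq:upper2}
\end{align}
\end{proposition}

\begin{IEEEproof}
Assigning the $k$ largest items first shows that
\begin{equation}
D(p,q)=\inf_\phi D(p_{>k},q^\phi).
\label{eq:twostage}
\end{equation}
Since $p_{k+1}\le1/(k+1)$, Proposition~\ref{prop:core} gives \eqref{eq:upper1}.

For \eqref{eq:upper2}, fix $0\le j\le k$ and let $\phi$ attain $E_j=E_j(p,q)$. Then $q^\phi_y=q_y$ for $y>j$, and
\[
\sum_{y\le j}q_y^\phi=\sum_{i\le j}(q_i-p_i)+E_j .
\]
Take $\sigma>\max\{p_{j+1},q_{j+1}\}$ and $f\in\cF$. Let $\lambda\le1$ be as in Lemma~\ref{lem:tools}(a), and let $g=\hat v$, where $v$ is the restriction of $f$ to $[0,\sigma]$. Then $g\in\cF$, and $g=f$ on $[0,\sigma]$ by subadditivity. Also $\lambda t\le g(t)\le\lambda t+\sigma$ for all $t$, by the definition of $\hat v$ and by Lemma~\ref{lem:tools}(a) applied to $g$. Therefore
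\[
\sum_{y\le j}f(q_y^\phi)\le\lambda\sum_{i\le j}(q_i-p_i)+E_j+j\sigma
\le\sum_{i\le j}\big(g(q_i)-g(p_i)\big)+E_j+2j\sigma .
\]
Adding the terms with index above $j$, on which $f=g$, gives
\[
\Delta(p_{>j},q^\phi)\le\Delta(p,q)+E_j+2j\sigma .
\]
Let $\sigma$ decrease to its lower limit. By \eqref{eq:upper1} and $E_j\le E_k$,
\[
D(p,q)-\Delta(p,q)-E_k(p,q)\le2j(p_{j+1}+q_{j+1})+\rho\big(1/(j+1)\big).
\]
Multiply by $1/(j+1)$ and sum over $0\le j\le k$. The weights sum to at least $\log(k+2)$. The weighted right-hand sides sum to at most $C_2\eqdef4+\sum_{j\ge1}\rho(1/j)/j<\infty$.
\end{IEEEproof}

\begin{theorem}
If \eqref{eq:source} holds, then $\bX$ is an approximating source for $\bY$.
\end{theorem}

\begin{IEEEproof}
By \eqref{eq:upper2}, $\limsup_nD(P_n,Q_n)\le C_2/\log(k+2)$ for every $k$. So $D(P_n,Q_n)\to0$. Choose $\phi_n$ within $1/n$ of the infimum in \eqref{eq:D}.
\end{IEEEproof}

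\subsection{Source Simulation--Necessary Condition}

\begin{lemma}
\label{lem:lower}
For all lists, $\Delta(p,q)\le D(p,q)$. For pmfs and every $k$, also $\Delta_k(p,q)\le D(p,q)$ and $E_k(p,q)\le D(p,q)$.
\end{lemma}

\begin{IEEEproof}
Every $f\in\cF$ is continuous, hence countably subadditive. So for any assignment $\phi$,
\[
f(q_y)\le\big(q_y-p(\phi^{-1}(y))\big)^++\sum_{x\in\phi^{-1}(y)}f(p_x).
\]
Summing over $y$ proves the first claim. The second then follows from \eqref{eq:twostage}.

If $p$ and $q$ are pmfs and $\phi$ assigns every item, the sum in \eqref{eq:D} equals $\sum_y(p(\phi^{-1}(y))-q_y)^+$. Keeping only the $k$ largest items cannot increase this expression, and leaves at least $E_k(p,q)$.
\end{IEEEproof}

\begin{theorem}
If $\bX$ is an approximating source for $\bY$, then \eqref{eq:source} holds. Moreover, \eqref{eq:main} and \eqref{eq:limit} hold, and so does \eqref{eq:diffuse} if either source is diffuse.
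\end{theorem}

\begin{IEEEproof}
If $D(P_n,Q_n)\to0$, then Lemma~\ref{lem:lower} gives \eqref{eq:source}. Together with Proposition~\ref{prop:core}, the lemma gives \eqref{eq:main}, and hence \eqref{eq:diffuse}. Together with \eqref{eq:upper1}, it shows that $\Delta_k\to D$ uniformly over all pairs of pmfs, which gives \eqref{eq:limit}.
\end{IEEEproof}

\subsection{Source Simulation--Comparison with the Conditions of Altu\u{g} and Wagner}
\label{ssec:comparison}

For $\gamma\in\mathbb{R}$, let $G(\gamma)\eqdef\sup_u\{F_X(u+\gamma)-F_Y(u)\}\in[0,1]$. Write $G_n$ for this function when $(X,Y)=(X_n,Y_n)$. For $0\le\epsilon<1$,
\begin{equation}
G(\gamma)\le\epsilon\iff c^x(\delta+\epsilon)\ge c^y(\delta)+\gamma\ \text{ for all }\delta\in[0,1-\epsilon).
\label{eq:shift}
\end{equation}
This follows from \eqref{eq:quantile}: take $u=c^y(\delta)$ for the forward implication and $\delta=F_Y(u)$ for the reverse one. So \eqref{eq:aw-nec} says precisely that $G_n(-\gamma)\to0$ for every $\gamma>0$.

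\begin{lemma}
\label{lem:quantile}
For every $\gamma>0$,
\[
(1-e^{-\gamma})\,G(-\gamma)\le\Delta(P_X,P_Y)\le G(\gamma)+e^{-\gamma}/4 .
\]
\end{lemma}

\begin{IEEEproof}
The function $f(t)=\max\{e^{-\gamma}t,\min\{t,e^{-u}\}\}$ is in $\cF$, since $\cF$ is closed under maxima. Its $g_f$ takes values in $[e^{-\gamma},1]$, equals $1$ on $[u,\infty)$, and equals $e^{-\gamma}$ on $(-\infty,u-\gamma]$. By \eqref{eq:spectral}, $\Delta\ge(1-e^{-\gamma})(F_X(u-\gamma)-F_Y(u))$. This is the lower bound.

By \eqref{eq:psi}, every coupling of $\imath_X$ and $\imath_Y$ satisfies
\begin{equation}
\Delta(P_X,P_Y)\le\Ex\,\psi(e^{\imath_X-\imath_Y})\le\Pr\{\imath_X-\imath_Y<\gamma\}+e^{-\gamma}/4 .
\label{eq:coupling}
\end{equation}
We may assume that $\epsilon=G(\gamma)<1$. Use the coupling $\big(c^x((\delta+\epsilon)\bmod1),\,c^y(\delta)\big)$ of \cite{aw}, with $\delta$ uniform on $[0,1)$. By \eqref{eq:shift}, the probability in \eqref{eq:coupling} is at most $\epsilon$.
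\end{IEEEproof}

Thus \eqref{eq:aw-nec} already follows from a two-parameter family of functions in $\cF$. Condition \eqref{eq:aw-suff} forces $\bX$ to be diffuse, and gives $\Delta(P_n,Q_n)\to0$ by \eqref{eq:coupling}.

Call a source $\bX$ \emph{spread} if $\sup_u\{F_{X_n}(u+1)-F_{X_n}(u)\}\to0$. A spread source is diffuse. Every i.i.d.\ source whose self-information has positive finite variance is spread, by the central limit theorem.

\begin{theorem}
\label{thm:spread}
\begin{enumerate}
\item[(a)] If $\bX$ or $\bY$ is spread, then
\[
D(P_n,Q_n)=\sup_u\{F_{X_n}(u)-F_{Y_n}(u)\}+o(1),
\]
and \eqref{eq:aw-nec} is necessary and sufficient for approximation.
\item[(b)] If $\bX$ is diffuse but not spread, there is a source $\bY$ with $c_n^y\le c_n^x$ everywhere for which $\bX$ is not an approximating source.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
(a) For $\gamma>0$, we have $G_n(\gamma)-G_n(-\gamma)\le\sup_u\{F(u+2\gamma)-F(u)\}$, both for $F=F_{X_n}$ and for $F=F_{Y_n}$. So $G_n(\pm\gamma)-G_n(0)\to0$. Apply Lemma~\ref{lem:quantile} and \eqref{eq:diffuse}, and let $\gamma\to\infty$. This gives $D(P_n,Q_n)-G_n(0)\to0$. The same estimate shows that \eqref{eq:aw-nec} is equivalent to $G_n(0)\to0$.

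(b) If $S\subset[0,\infty)$ contains $0$ and is closed under addition, then $\dist(\cdot,S)$ is subadditive and $1$-Lipschitz. Hence
\begin{equation}
f_S(t)\eqdef\tfrac12\big(t+\dist(t,S)\big)\quad\text{belongs to }\cF .
\label{eq:fS}
\end{equation}
A unit interval is covered by eleven intervals of length $\log1.1$. So along a subsequence there are $s_n$ such that the entries of $P_n$ in $[s_n,1.1s_n]$ have total mass $a_n\ge a>0$. Since $\bX$ is diffuse, $s_n\to0$.

For large $n$ in the subsequence, form $Q_n$ by replacing these entries with $\lceil a_n/(1.5s_n)\rceil$ equal entries of the same total mass. The new entries lie in $[1.4s_n,1.5s_n]$. For all other $n$, let $Q_n=P_n$. Then $c_n^y\le c_n^x$. With $S=s_n\mathbb{Z}_{\ge0}$, the ratio $\dist(t,S)/t$ is at most $1/11$ on the old entries and at least $2/7$ on the new ones. So $\Delta(P_n,Q_n)\ge\frac a2(\frac27-\frac1{11})$ for infinitely many $n$.
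\end{IEEEproof}

For i.i.d.\ sources, part (a) is a variational-distance counterpart of \cite{kh}; see also \cite{lipka} for related second-order results.

One aim of \cite{aw} was to obtain conditions that involve no optimization. The last theorem of this section shows that an exact condition must contain a hard computation, even for diffuse sources. Its encoding is the standard one for subset sum with repetition; cf.\ \cite{lueker}. Let $\mathsf{U}_n$ be the uniform pmf on $n$ points.

\begin{theorem}
Given finite rational pmfs $p$ and $q$, written in binary, it is NP-hard to decide whether $\{p\otimes\mathsf{U}_n\}$ is an approximating source for $\{q\otimes\mathsf{U}_n\}$.
\end{theorem}

\begin{IEEEproof}
Take an instance of subset sum, with positive integers $a_1,\dots,a_k$ and target $0\le t\le A=\sum_ia_i$. Put $B=kA+1$ and $H=B(k+1)^{k+2}$. For $1\le i\le k$ and $b\in\{0,1\}$, let
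\[
s_{i,b}=H+B(k+1)^i+ba_i,\qquad T=kH+B\sum_{i=1}^k(k+1)^i+t .
\]
With $\Sigma=\sum_{i,b}s_{i,b}$, let $p=(s_{i,b})/\Sigma$ and $q=(T,\Sigma-T)/\Sigma$. If the instance has a solution, then $p$ simulates $q$ exactly, and $p\otimes\mathsf{U}_n$ simulates $q\otimes\mathsf{U}_n$ exactly.

Now suppose that $T$ is a sum of numbers $s_{i,b}$, with repetition allowed. A sum of $j\le k$ such numbers lies in $[jH,(j+1)H)$, and a longer sum exceeds $T$. So there are exactly $k$ terms. Reducing modulo $B$ shows that their parts $ba_i$ sum to $t$. Uniqueness of base-$(k+1)$ expansions then shows that each $i$ occurs once. So the instance has a solution.

Consequently, if there is no solution, $T/\Sigma$ lies outside the discrete set $S$ of nonnegative integer combinations of the entries of $p$. Then $\Delta(p,q)>0$ by \eqref{eq:fS}. By rescaling, $\Delta(p\otimes\mathsf{U}_n,q\otimes\mathsf{U}_n)=\Delta(p,q)$ for all $n$, so approximation is impossible.
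\end{IEEEproof}

\section{Channel Simulation}
\label{sec:channel}

Let the input $\bX$, the coin $\bZ$ and the channel $\bW$ be arbitrary, with any joint distribution of $X_n$ and $Z_n$. Let $\tau_n(x)$ be the smaller of $\max_zP_{Z_n|X_n}(z|x)$ and $\max_yW_n(y|x)$. The least simulation error is
\[
D_n^{\mathrm{ch}}\eqdef\tfrac12\inf_\varphi d\big(X_nY_n,X_n\varphi(X_n,Z_n)\big).
\]

\begin{theorem}
\label{thm:channel}
$\bZ$ is an approximating source for $\bW$, given $\bX$, if and only if \eqref{eq:channel} holds. In all cases,
\[
\limsup_{n\to\infty}D_n^{\mathrm{ch}}=\lim_{k\to\infty}\limsup_{n\to\infty}\av{\Delta_k}.
\]
If $\tau_n(X_n)\to0$ in probability, then $D_n^{\mathrm{ch}}=\av{\Delta}+o(1)$.
\end{theorem}

\begin{IEEEproof}
As in \cite{aw}, the variational distance is the average over $x\sim P_{X_n}$ of the distances between the conditional distributions. The maps $\varphi(x,\cdot)$ can be chosen separately for each $x$. Hence $D_n^{\mathrm{ch}}=\av{D}$.

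The constants in Section~\ref{sec:source} are absolute, so Proposition~\ref{prop:atoms} and Lemma~\ref{lem:lower} can be averaged over $x$. For all $n$ and $k$,
\begin{gather*}
\tfrac12\av{\Delta+E_k}\le D_n^{\mathrm{ch}}\le\av{\Delta+E_k}+\frac{C_2}{\log(k+2)},\\
\av{\Delta_k}\le D_n^{\mathrm{ch}}\le\av{\Delta_k}+\rho\big(1/(k+1)\big).
\end{gather*}
Letting $n\to\infty$ and then $k\to\infty$ proves the first two claims. For the last, \eqref{eq:main} gives
\[
0\le D_n^{\mathrm{ch}}-\av{\Delta}\le\rho(\tau)+\Pr\{\tau_n(X_n)>\tau\}
\]
for every $\tau\in(0,1]$. Let $n\to\infty$ and then $\tau\to0$.
\end{IEEEproof}

\section{Conclusion}
\label{sec:conclusion}

Simulation of a general source or channel can fail for only two reasons: a subadditive entropy inequality is violated, or finitely many of the coin's largest probabilities do not fit into the target's. For diffuse sources the first reason alone decides the question, and the largest violation is asymptotically the least error.

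The exact order of the one-shot remainder remains open. It lies between $\tau/8$ and $O(\tau\log^2(e/\tau))$. For bin packing with hard capacities, recent preprints show that the corresponding additive gap is unbounded \cite{openai,doron}. We do not know whether $(D-\Delta)/\tau$ is unbounded.

\end{document}
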